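\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Zpl}{\Z_{(p)}}
\newcommand{\CP}{\C P}
\newcommand{\St}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tcx}{T_{\mathrm{cx}}}
\newcommand{\Tfr}{T_{\mathrm{fr}}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The multiplier in Thom's realisation theorem}
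\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thom proved that every integral homology class of codimension~$k$ in a
closed oriented $n$-manifold is represented by a submanifold after
multiplication by a positive integer depending only on $k$ and~$n$.
We determine the rate of growth of the least such integer.  For fixed
$k\ge3$ its logarithm is asymptotic to
$\bigl(1+\frac12+\dots+\frac1{\floor{k/2}}\bigr)\frac n2$.  We also
find the rate for Steenrod's problem, where continuous images of
manifolds are allowed.  It is the same in odd codimension and strictly
smaller in even codimension.
\end{abstract}

\keywords{Realisation of homology classes, Steenrod's problem,
Eilenberg--Mac\,Lane spaces, $K$-theory}
\subjclass[2020]{Primary: 57R95; Secondary: 55S35, 55N22, 19L10.}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

A closed oriented submanifold of a closed oriented manifold carries an
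integral homology class.  Thom~\cite{Thom} showed that every class of
codimension one or two arises in this way, and that in general there
are classes which are not even continuous images of fundamental
classes.  Submanifolds already fail to suffice in codimension three, in
the $10$-dimensional Lie group $Sp(2)$; see~\cite{BHK}.  Thom also
proved that the failure is confined to torsion.  Given $k$ and~$n$,
there is a positive integer~$N$ such that $N$ times any class of
codimension~$k$ in any $n$-manifold is the class of a submanifold.  His
proof rests on Serre's finiteness theorems~\cite{Serre}, and leaves the
question of how large $N$ has to be.

In this paper we find the rate of growth of the least such~$N$ in every
fixed codimension.  If $k\ge3$ and $j=\floor{k/2}$, then
$$
\log N\sim\Bigl(1+\frac12+\dots+\frac1j\Bigr)\frac n2
\qquad\text{as $n\to\infty$}.
$$
For odd~$k$ the rate does not change if we insist on a trivial normal
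bundle, or if we allow arbitrary continuous maps, as in Steenrod's
problem.  For even~$k$ continuous maps are exponentially cheaper: the
last term $1/j$ is replaced by $1/(j+1)$.  Our results are asymptotic.
We do not find the exact contribution of the primes below a constant
times~$\sqrt n$, but we show that together they contribute only
$O(\sqrt n\log^{2}n)$ to $\log N$.

The closest earlier work concerns Steenrod's problem for
$d$-dimensional classes, with no restriction on the codimension.  After
work of Novikov~\cite{Novikov}, Brumfiel and Buchstaber obtained a
multiplier whose logarithm is asymptotic to $\frac12d\log d$;
see~\cite{Buchstaber,Rozh}.  Rozhdestvenskii~\cite{Rozh} proved a lower
bound with the same logarithmic asymptotics.  In these results an odd
prime~$p$ contributes about one factor for every $2p-2$ dimensions.  In
fixed codimension we find that a large prime stops contributing after
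$j$ factors, and that the contribution of a small prime is
polylogarithmic in~$n$.  We know of no earlier determination of the
rate of growth in any fixed codimension $k\ge3$, for either problem.

The paper is arranged as follows.

Section~\ref{multipliers} contains the definitions and the two main
theorems, and reduces the upper bound to a problem at each prime.

In Section~\ref{newton} we expand the multiplication maps of $K(\Z,k)$
by Newton's formula, as sums of operations of increasing filtration
whose coefficients are integer-valued polynomials.  Clarke, Crossley and
Whitehouse~\cite{CCW} use expansions of this kind for the Adams
operations.  In Section~\ref{small} we combine the expansion with the
exponent theorems for spheres, so as to remove a whole range of
obstructions at each step.  Section~\ref{large} deals with large primes,
using Toda's calculations and the $e$-invariant.

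The lower bounds are proved in Section~\ref{lower}, from the
integrality of twisted signatures.  In Section~\ref{singular} we
complete the solution of Steenrod's problem in even codimension.  An
appendix supplies framed manifolds with prescribed rational cohomology.

Throughout, $k\ge3$ is fixed and $j=\floor{k/2}$.  Implied constants
depend only on~$k$ unless we say otherwise.  The letter $p$ denotes a
prime, $\nu_{p}$ is the $p$-adic valuation, and $q=2p-2$.  Manifolds and
submanifolds are smooth, closed and oriented.  We write $G$ for a
topological abelian group of type $K(\Z,k)$, with fundamental
class~$\iota$, and $[N]\colon G\to G$ for multiplication by~$N$.

\section{The multipliers of Thom and Steenrod}
\label{multipliers}

\begin{defn}
A positive integer~$N$ is a \emph{Thom multiplier} in dimension~$n$ if,
for every $n$-manifold~$M$ and every $z\in H_{n-k}(M;\Z)$, the class
$Nz$ is represented by a submanifold.  Let $T(k,n)$ be the least Thom
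multiplier.  Let $S(k,n)$ be the least~$N$ such that each such $Nz$ has
the form $f_{*}[V]$, for a manifold~$V$ and a continuous map
$f\colon V\to M$.
\end{defn}

By~\cite{Thom}, the Poincar\'e dual of $u\in H^{k}(M;\Z)$ is
represented by a submanifold if and only if $u$ is induced from the
Thom class of $MSO(k)$.  Let $\Tcx(k,n)$ be the least~$N$ such that $Nu$
is induced from the Thom class for every finite complex~$X$ of
dimension at most~$n$ and every $u\in H^{k}(X;\Z)$.  For odd~$k$, define
$\Tfr(k,n)$ in the same way, with $S^{k}$ in place of $MSO(k)$; this
corresponds to submanifolds with trivial normal bundle.  Then
$$
S(k,n)\le T(k,n)\le\Tcx(k,n)\le\Tfr(k,n),
$$
where the last term is present only for odd~$k$.

The classes $f_{*}[V]$ form a subgroup, so $S(k,n)$ divides every Thom
multiplier.  A Thom multiplier in dimension $n+1$ is one in
dimension~$n$, as one sees by restricting a map
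$M\times S^{1}\to MSO(k)$ to~$M$.

Let $\vartheta(x)=\sum_{p\le x}\log p$ be Chebyshev's function.

\begin{thm}\label{thomthm}
As $n\to\infty$,
$$
\log T(k,n)=\sum_{m=1}^{j}\vartheta\Bigl(\frac n{2m}\Bigr)
+O(\sqrt n\log^{2}n).
$$
The same formula holds for $\Tcx(k,n)$ and, if $k$ is odd, for $S(k,n)$
and $\Tfr(k,n)$.
\end{thm}

\begin{thm}\label{steenrodthm}
If $k=2j$, then
$$
\log S(k,n)=\sum_{m=1}^{j-1}\vartheta\Bigl(\frac n{2m}\Bigr)
+\vartheta\Bigl(\frac n{2j+2}\Bigr)+O(\sqrt n\log^{2}n).
$$
\end{thm}

These theorems are proved at the ends of Sections~\ref{lower}
and~\ref{singular}.  The prime number theorem, $\vartheta(x)\sim x$,
turns them into the following statement.

\begin{cor}
We have
$$
\lim_{n\to\infty}\frac{\log T(k,n)}{n}=\sum_{m=1}^{j}\frac1{2m},
\qquad
\lim_{n\to\infty}\frac1n\log\frac{T(k,n)}{S(k,n)}=
\begin{cases}
0,&\text{if $k$ is odd,}\\
\frac{1}{2j(j+1)},&\text{if $k$ is even.}
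\end{cases}
$$
\end{cor}

For the upper bounds we replace $MSO(k)$ by a smaller space.  If $k$ is
odd, let $Y=S^{k}$ and let $y$ generate $H^{k}(Y;\Z)$.  If $k$ is even,
let $Y=BU(j)$ and $y=c_{j}$.  The inclusion of the bottom cell, or the
zero section, gives a map $Y\to MSO(k)$ which pulls the Thom class back
to~$y$.  In both cases $\pi_{k}Y\cong\Z$, and $\pi_{d}Y$ is finite for
$d>k$.

For $n>k$, let $G^{(n)}$ be the $n$-skeleton of a CW model of~$G$ of
finite type.  A map from $G$ or~$G^{(n)}$ to~$Y$ has \emph{degree}~$N$
if it pulls $y$ back to~$N\iota$.  We use the same word for maps to
localisations, completions and Postnikov sections of~$Y$.  Composing
with~$[N]$, or with a cellular approximation to it, multiplies the
degree by~$N$.  Every class of degree~$k$ on an $n$-dimensional complex
is induced from~$G^{(n)}$.  Hence a map $G^{(n)}\to Y$ of degree $N>0$
shows that $\Tcx(k,n)\le N$ and, for odd~$k$, that $\Tfr(k,n)\le N$.

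\begin{lemma}\label{glue}
If for every prime~$p$ there is a map $G^{(n)}\to Y^{\wedge}_{p}$ of
degree~$N$, then there is a map $G^{(n)}\to Y$ of degree~$N$.
\end{lemma}

\begin{proof}
By the arithmetic square~\cite{Sullivan}, $Y$ is the homotopy pullback
of $\prod_{p}Y^{\wedge}_{p}$ and $Y_{\Q}$ over
$(\prod_{p}Y^{\wedge}_{p})_{\Q}$.  The two rational spaces have no
homotopy above degree~$k$, and $G^{(n)}$ is $(k-1)$-connected.  Maps
from $G^{(n)}$ to either are therefore classified by their effect
on~$\pi_{k}$, that is, by their degree.  So there is a map
$G^{(n)}\to Y_{\Q}$ of degree~$N$, and it is compatible with the given
maps.
\end{proof}

\section{Newton's formula for multiplication maps}
\label{newton}

If $A$ is a spectrum and $x\in\widetilde A^{0}(G)$, let
$$
\delta_{s}x=\sum_{i=0}^{s}(-1)^{s-i}\binom si[i]^{*}x.
$$
Thus $\delta_{0}x=0$, $\delta_{1}x=x$ and $\delta_{2}x=[2]^{*}x-2x$.
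The following expansion is the additive counterpart of the expansion of
Adams operations in~\cite[Section~2]{CCW}.

\begin{prop}\label{expansion}
If $\pi_{d}A=0$ for $d>n$, then for all $N\ge0$
$$
[N]^{*}x=\sum_{1\le s\le n/k}\binom Ns\delta_{s}x.
$$
If also $p^{E}\id_{A}=0$, then $[N]^{*}x=0$ whenever
$\nu_{p}(N)\ge E+\log_{p}n$.
\end{prop}

\begin{proof}
Newton's formula gives the expansion, with the sum taken over
$s\le N$.  Let $e$ be the idempotent of $\Sigma^{\infty}G_{+}$ obtained
by subtracting from the identity the map induced by~$[0]$.  Its image
is $\Sigma^{\infty}G$.  Multiplying out $e^{\wedge s}$, we see that
$\delta_{s}$ is induced by the composite
$$
\Sigma^{\infty}G_{+}
\xrightarrow{\text{diagonal}}(\Sigma^{\infty}G_{+})^{\wedge s}
\xrightarrow{e^{\wedge s}}(\Sigma^{\infty}G_{+})^{\wedge s}
\xrightarrow{\text{sum}}\Sigma^{\infty}G_{+}.
$$
This factors through $\Sigma^{\infty}G^{\wedge s}$, which is
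$(sk-1)$-connected.  Hence $\delta_{s}x=0$ if $sk>n$.  The last
assertion follows from $s\binom Ns=N\binom{N-1}{s-1}$.
\end{proof}

To apply this to a space, we cut its Postnikov tower into pieces which
are infinite loop spaces.  We write $\tau_{\le b}Z$ for a Postnikov
section, $\tau_{\ge a}Z$ for the $(a-1)$-connected cover, and
$Z[a,b]=\tau_{\le b}\tau_{\ge a}Z$.

\begin{defn}
Let $L\ge1$.  A pointed space~$Z$ has \emph{exponent $(L,E)$} at~$p$ if
the $p^{E}$-th power map of $\Omega^{L}Z$ is null-homotopic.  An
interval of integers $[a,b]$, with $a\ge2$, is \emph{$L$-short} if
$b=a$, or if $a\ge2L+4$ and $b\le3a/2$.
\end{defn}

Any interval contained in $[2,n]$ is a disjoint union of
$O_{L}(\log n)$ intervals which are $L$-short.

\begin{lemma}\label{slice}
Suppose that $Z$ has exponent $(L,E)$, that $[a,b]$ is $L$-short, and
that $p^{E}\pi_{a}Z=0$.  Then $Z[a,b]\simeq\Omega^{\infty}A$ for a
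spectrum~$A$, with homotopy in degrees $a$ to~$b$, such that
$p^{E}\id_{A}=0$.
\end{lemma}

\begin{proof}
If $b=a$, take an Eilenberg--Mac\,Lane spectrum.  Otherwise
$b-L\le2(a-L)-2$, and in particular $b\le2a-2$.  By the Freudenthal
theorem, $\Omega^{\infty}$ is an equivalence between the homotopy
categories of spectra and of pointed spaces with homotopy in degrees
$c$ to $2c-2$.  Taking $c=a$ gives~$A$.  Now
$$
\Omega^{\infty}\Sigma^{-L}A\simeq(\Omega^{L}Z)[a-L,b-L],
$$
and $\Omega^{\infty}(p^{E}\id)$ corresponds to the map induced by the
$p^{E}$-th power map of $\Omega^{L}Z$, which is null.  Taking $c=a-L$
shows that $p^{E}\id_{A}=0$.
\end{proof}

\begin{prop}\label{null}
Let $Z$ be a simply connected space of exponent $(L,E)$ whose homotopy
groups are killed by~$p^{E}$ and vanish above degree $n\ge2$.  For every
$f\colon G\to Z$, the map $f\circ[p^{c}]$ is null-homotopic for some
$$
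c=O_{L,E}\bigl((1+\log_{p}n)\log n\bigr).
$$
\end{prop}

\begin{proof}
Divide $[2,n]$ into $O_{L}(\log n)$ intervals which are $L$-short, and
take them in increasing order.  Suppose that $f\circ[p^{c}]$ lifts to
$\tau_{\ge a}Z$ and that $[a,b]$ is the next interval.  By
Lemma~\ref{slice} and Proposition~\ref{expansion}, the resulting map
$G\to Z[a,b]$ becomes null when we increase $c$ by
$E+\lceil\log_{p}n\rceil$.  We then have a lift to $\tau_{\ge b+1}Z$.
The last of these covers is contractible.
\end{proof}

\section{Small primes}
\label{small}

We need the exponent theorems for spheres in the following form.  For
each $i\ge1$ there are $L$ and~$E$ such that, for every prime~$p$, the
space $S^{2i+1}_{(p)}$ has exponent $(L,E)$.  For odd~$p$ this follows
from the theorem of Cohen, Moore and
Neisendorfer~\cite{CMN,Neisendorfer} that the $p^{i}$-th power map of
$\Omega^{2i}\tau_{\ge2i+2}S^{2i+1}_{(p)}$ is null.  For $p=2$ it is the
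space-level form of James's theorem~\cite{James}; see~\cite{Cohen}.

\begin{lemma}\label{Yexp}
There are $L$ and~$E$, depending only on~$k$, such that for every
prime~$p$ the space $Y_{(p)}$ has exponent $(L,E)$ and
$p^{E}\pi_{d}Y_{(p)}=0$ for all $d>k$.
\end{lemma}

\begin{proof}
Let $F\to Z\to B$ be a fibration in which $F$ and~$B$ have exponents
$(L,E)$ and $(L,E')$.  The $p^{E'}$-th power map of $\Omega^{L}Z$ lifts
to $\Omega^{L}F$, and loop maps commute with power maps.  So $Z$ has
exponent $(L,E+E')$.  Applying this to the fibrations
$U(i-1)\to U(i)\to S^{2i-1}$ gives the first assertion.  It implies the
second for $d\ge L$.  The remaining groups $\pi_{d}Y$ are finite and
finite in number, so we may enlarge~$E$ to deal with them.
\end{proof}

\begin{prop}\label{smallprop}
For every prime~$p$ and every $n>k$, there is a map
$G^{(n)}\to Y_{(p)}$ of degree $(j-1)!\,p^{c}$, where
$$
c=O\bigl((1+\log_{p}n)\log^{2}n\bigr).
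$$
\end{prop}

\begin{proof}
The value of~$y$ on a generator of $\pi_{k}Y$ is $\pm1$ if $k$ is odd
and $\pm(j-1)!$ if $k$ is even.  Since $Y[k,k]\simeq G$, there is a map
$G\to\tau_{\le k}Y_{(p)}$ of degree $(j-1)!$.

Take $L$ and~$E$ from Lemma~\ref{Yexp}, and divide $[k+1,n]$ into
$O(\log n)$ intervals which are $L$-short.  Suppose that we have
$f\colon G\to\tau_{\le a-1}Y_{(p)}$ and that $[a,b]$ is the next
interval.  By Lemma~\ref{slice}, the fibre of
$$
\tau_{\le b}Y_{(p)}\to\tau_{\le a-1}Y_{(p)}
$$
is $F=\Omega^{\infty}A$, where $p^{E}\id_{A}=0$.  This fibration need
not be principal, so we use its classifying map~\cite{May}.  Since $G$
is simply connected, the pullback of the fibration along~$f$ is
classified by a map from~$G$ to the universal cover~$Z$ of $B\Aut(F)$.

The space $\Omega Z$ is a component of $\Map(F,\Omega^{\infty}A)$.  By
translation it is equivalent to the base component of
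$\Omega^{\infty}A'$, where $A'$ is the spectrum of maps from
$\Sigma^{\infty}F_{+}$ to~$A$.  We have $p^{E}\id_{A'}=0$, and
$\pi_{d}A'=0$ for $d>b$.  Hence $Z$ has exponent $(2,E)$, and its
homotopy groups are killed by~$p^{E}$ and vanish above degree $n+1$.

By Proposition~\ref{null}, the pullback along $f\circ[p^{c'}]$ is
trivial for some $c'=O((1+\log_{p}n)\log n)$.  In particular it has a
section, so $f\circ[p^{c'}]$ lifts to $\tau_{\le b}Y_{(p)}$.  After
$O(\log n)$ steps we have a map $G\to\tau_{\le n}Y_{(p)}$ of the stated
degree.  Its restriction to~$G^{(n)}$ lifts to~$Y_{(p)}$.
\end{proof}

\section{Large primes}
\label{large}

In this section we assume that $p>16k\sqrt n$, and we write
$\mu=\floor{n/q}$.  Since $\mu<p/(16k)^{2}$, we have
\begin{equation}\label{range}
4k(\mu+2)<p.
\end{equation}

\begin{prop}\label{largeprop}
There is a map $G^{(n)}\to Y^{\wedge}_{p}$ of degree~$p^{a}$, where
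$a=\min(j,\mu)$.
\end{prop}

We use two classical calculations.  By~\eqref{range}, each of them
covers all the degrees which we need.

The first is Cartan's~\cite{Cartan}.  For odd~$p$, in degrees less than
$k+(p+1)q$, the algebra $H^{*}(G;\Fp)$ is free graded-commutative on
\begin{equation}\label{cartan}
\iota,\qquad\St^{s}\iota,\qquad\beta\St^{s}\iota
\qquad(0<2s<k).
\end{equation}
A monomial with $t$ factors, of which $b$ involve a Bockstein, has
degree congruent to $tk+b$ modulo~$q$.  If its degree is at most~$n$,
then at most $\mu$ of its factors are different from~$\iota$.

The second is Toda's~\cite[Theorem~13.4]{Toda}.  For $i\ge2$ and
$0<s<pq-2$, the $p$-primary part of $\pi_{2i-1+s}(S^{2i-1})$ is $\Z/p$
if $s\equiv-1\bmod q$, is $0$ or $\Z/p$ if $s\equiv-2\bmod q$, and is
zero otherwise.  The groups of the first kind suspend isomorphically to
the stable groups, on which the complex $e$-invariant is
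injective~\cite{Adams}.

\begin{proof}[Proof of Proposition~\ref{largeprop} for odd~$k$]
We lift the map $G\to\tau_{\le k}S^{k}_{(p)}$ of degree~$1$ up the
Postnikov tower as far as $\tau_{\le n-1}S^{k}_{(p)}$, which suffices.
The obstructions lie in groups $H^{d}(G;\Fp)$ with $k<d\le n$ and
$d\equiv k$ or $k-1$ modulo~$q$.

Since $\iota^{2}=0$, a non-zero monomial of degree~$d$ has
$t\le\mu+1$, and so $k\le tk+b<q$ by~\eqref{range}.  The congruence
forces $t=1$ and $b=0$.  The only non-zero obstruction groups are
therefore those spanned by $\St^{s}\iota$, for $1\le s\le\min(j,\mu)$.
At each of these stages we compose with~$[p]$, which induces zero on
$\widetilde H^{*}(G;\Fp)$.
\end{proof}

For the rest of this section let $k=2j$.  The powers of~$\iota$ now
give many more obstruction groups.  We will show that the obstructions
are detected on $B=(\CP^{\infty})^{j}$, where they can be calculated in
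$K$-theory.

For $1\le i\le j$, let $g_{i}$ generate $\pi_{2i}Y\cong\Z$.  Since
$p>j$, the product of the adjoints of the~$g_{i}$ is a $p$-local
equivalence $\prod_{i}S^{2i-1}\to U(j)$; see~\cite{Serre}.  So for
$k<d<n$ a non-zero group $\pi_{d}Y_{(p)}$ has order~$p$, and consists
of composites $g_{i}\circ\alpha'$, where $\alpha'\in\pi_{d}S^{2i}$ is a
suspension.  Here $i$ is the unique index such that
\begin{equation}\label{types}
d+1\equiv2i\quad\text{or}\quad d+1\equiv2i-1\pmod q.
\end{equation}

Let $x_{1},\dots,x_{j}$ be the standard generators of $H^{2}(B;\Z)$,
and put $v=x_{1}\dotsm x_{j}$.

\begin{lemma}\label{integral}
For every $t\ge1$, the class $(p^{a}v)^{t}/(jt)!$ is the Chern
character of an element of $K^{0}(B^{(n)})\otimes\Zpl$.
\end{lemma}

\begin{proof}
The image of the Chern character consists of the polynomials over
$\Zpl$ in the classes $X_{l}=e^{x_{l}}-1$, and monomials of degree
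greater than $n/2$ in the~$X_{l}$ vanish.  So we may assume that
$jt\le n/2$.  In
$$
v^{t}=\prod_{l=1}^{j}\log(1+X_{l})^{t},
$$
each coefficient which matters is a sum of terms
$\pm1/(b_{1}\dotsm b_{jt})$, for positive integers~$b_{i}$ with
$\sum b_{i}\le n/2<p^{2}$.  At most $\min(jt,\mu)$ of the~$b_{i}$ are
divisible by~$p$, and none by~$p^{2}$.

Taking $t=1$ shows that $p^{a}v$ is in the image.  So are its powers,
and this settles the case $jt<p$.  If $jt\ge p$, then $\mu\ge1$, so
that $a\ge1$.  Also $\nu_{p}((jt)!)\le\mu$.  The coefficients of
$(p^{a}v)^{t}/(jt)!$ then have valuation at least $p/j-2\mu$, which is
positive by~\eqref{range}.
\end{proof}

\begin{lemma}\label{torus}
Let $k<d<n$, with $d$ odd.  Suppose that
$f\colon B\to\tau_{\le d-1}Y_{(p)}$ satisfies $f^{*}c_{j}=p^{a}v$, and
$f^{*}c_{i}=0$ for $i<j$.  Then the obstruction to lifting~$f$ to
$\tau_{\le d}Y_{(p)}$ is zero.
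\end{lemma}

\begin{proof}
On the skeleton $B^{(d)}=B^{(d-1)}$, lift $f$ to~$Y_{(p)}$.  The value
of the obstruction cochain on a $(d+1)$-cell~$e$ is the image
$\alpha\in\pi_{d}Y_{(p)}$ of its attaching map.  The lift extends to a
map from $B'=B^{(d-1)}\cup e$ to the mapping cone~$C_{\alpha}$.

Let $\xi\colon Y_{(p)}\to BU_{(p)}$ be the reduced universal bundle.
Since $d$ is odd, it extends to a class $\tilde\xi$ on~$C_{\alpha}$.
The Chern classes $c_{1},\dots,c_{j}$ extend uniquely, and we have
$$
\ch\tilde\xi=\Phi(c_{1},\dots,c_{j})+\lambda[e],
$$
where $\Phi$ is the usual series for $\ch\xi$, the class $[e]$ is dual
to the new cell, and $\lambda\in\Q$.  By Newton's identities,
$$
\Phi(0,\dots,0,u)=\sum_{t\ge1}(-1)^{(j-1)t}\frac{j\,u^{t}}{(jt)!}.
$$
Pulling back to~$B'$ and using Lemma~\ref{integral}, we find that
$\lambda[e]$ is the Chern character of a $p$-local class on~$B'$.  As
$B$ has only even cells, this class vanishes on $B^{(d-1)}$.  It
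therefore comes from $S^{d+1}$, and $\lambda\in\Zpl$.

Suppose that $\alpha=g_{i}\circ\alpha'\ne0$.  Pull back to the mapping
cone of~$\alpha'$, in which products vanish because $d+1\ge2i+q>4i$.
The class $g_{i}^{*}\xi$ generates $\widetilde K^{0}(S^{2i})$, so
$\lambda$ represents the $e$-invariant of~$\alpha'$ in $\Q/\Zpl$.  This
is non-zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{largeprop} for even~$k$]
Let $\Gamma\subset\Zp^{\times}$ be the group of $(p-1)$-th roots of
unity.  Since $p>j$, the space $\widehat Y=Y^{\wedge}_{p}$ is the
$p$-completion of the homotopy orbit space of the symmetric group
acting on $K(\Zp^{j},2)$.  Scalar multiplication thus gives an action
of~$\Gamma$ on~$\widehat Y$, with $\omega^{*}c_{i}=\omega^{i}c_{i}$;
compare~\cite{Sullivan}.  It follows that
$\omega_{*}g_{i}=\omega^{i}g_{i}$.  Composition on the right with a
suspension is additive, so $\omega$ also acts as~$\omega^{i}$ on
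$\pi_{d}\widehat Y$, where $i$ is as in~\eqref{types}.

Let $\omega$ act on $\widehat G=K(\Zp,k)$ as multiplication
by~$\omega^{j}$.  By an equivariant map we mean a map of homotopy orbit
spaces over $B\Gamma$.  The order of~$\Gamma$ is prime to~$p$, so the
cohomology of a homotopy orbit space, with coefficients in a
$\Zp[\Gamma]$-module, is the group of invariants in ordinary
cohomology.  In particular, the Chern classes give an equivariant
equivalence $\tau_{\le k}\widehat Y\simeq\prod_{i\le j}K(\Zp,2i)$.
Hence there is an equivariant map $\widehat G\to\tau_{\le k}\widehat Y$
which pulls $c_{j}$ back to $p^{a}\iota$ and the other~$c_{i}$ to zero.

Suppose that this map has been lifted equivariantly to
$\tau_{\le d-1}\widehat Y$, where $d<n$ and $\pi_{d}\widehat Y\ne0$.
The obstruction to the next equivariant lift is a class
$o\in H^{d+1}(\widehat G;\Fp)$ satisfying $\omega^{*}o=\omega^{i}o$.  A
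monomial occurring in~$o$, with $t$ factors and $b$ Bocksteins, has
$jt\equiv i\bmod{p-1}$.  Therefore $d+1\equiv2i+b\bmod q$.  Since
$0\le b\le\mu<q-1$, comparison with~\eqref{types} shows that $b=0$ and
that $d$ is odd.  Thus $o=0$ if $d$ is even, and in any case
$$
o\in\Fp[\iota,\St^{1}\iota,\dots,\St^{j-1}\iota].
$$

The map $v\colon B\to\widehat G$ is injective on this subalgebra.
Indeed $\St^{s}v=v\,e_{s}$, where $e_{s}$ is the $s$-th elementary
symmetric function of the $x_{l}^{p-1}$.  So the field generated by
$v,\St^{1}v,\dots,\St^{j-1}v$ contains $e_{1},\dots,e_{j-1}$ and
$e_{j}=v^{p-1}$, and has transcendence degree~$j$.

The homotopy groups of~$Y$ above degree~$k$ are finite.  Hence the
Postnikov tower of~$Y_{(p)}$ above degree~$k$ is pulled back from that
of~$\widehat Y$.  The composite
$B\to\widehat G\to\tau_{\le d-1}\widehat Y$ therefore comes from a
map~$f$ as in Lemma~\ref{torus}, whose obstruction is $v^{*}o$.  So
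$v^{*}o=0$, and $o=0$.  By induction we reach
$\tau_{\le n-1}\widehat Y$, and the restriction to~$G^{(n)}$ lifts
to~$\widehat Y$.
\end{proof}

\begin{cor}\label{upper}
For all large~$n$ there is a map $G^{(n)}\to Y$ of degree $N>0$, where
$\nu_{p}(N)=\min(j,\floor{n/q})$ for every $p>16k\sqrt n$, and
$$
\log N\le\sum_{m=1}^{j}\vartheta\Bigl(\frac n{2m}\Bigr)
+O(\sqrt n\log^{2}n).
$$
\end{cor}

\begin{proof}
Let $N$ be $(j-1)!$ times the product of the prime powers given by
Proposition~\ref{smallprop} for $p\le16k\sqrt n$, and by
Proposition~\ref{largeprop} for the other primes.  Lemma~\ref{glue}
gives the map.  There are $O(\sqrt n/\log n)$ primes of the first kind,
and each contributes $O(\log^{3}n)$ to $\log N$.  The others contribute
at most $\sum_{m\le j}\vartheta(n/2m+1)$.
\end{proof}

\section{Lower bounds}
\label{lower}

In this section $p$ is odd.  Let $\LL$ be the multiplicative
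characteristic class associated with $(x/2)/\tanh(x/2)$.  The index
theorem for twisted signature operators~\cite{AS} shows that, for every
manifold~$V$ and every $\zeta\in K^{*}(V)$,
\begin{equation}\label{index}
\bigl\langle\ch\zeta\cdot\LL(V),[V]\bigr\rangle\in\Z[\tfrac12].
\end{equation}
For $\zeta$ of odd degree, one applies the theorem to $V\times S^{1}$.
We will contradict~\eqref{index} on manifolds built from the following
data.

\begin{defn}
A \emph{test class} of dimension~$n$ is an element
$\theta\in\pi^{s}_{n}(G\wedge W)$, where $W$ is a $3$-connected finite
complex which is a suspension.  Write its rational Hurewicz image as
$$
\sum_{t\ge1}\iota_{t}\otimes h_{t},
\qquad h_{t}\in\widetilde H_{n-tk}(W;\Q),
$$
where $\iota_{t}$ is dual to~$\iota^{t}$.  (Only $t=1$ occurs if $k$ is
odd.)  The \emph{support} of~$\theta$ is the set of~$t$ with
$h_{t}\ne0$.  For $\eta\in\widetilde K^{*}(W)$ we put
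$\chi_{t}(\eta)=\langle\ch\eta,h_{t}\rangle$.
\end{defn}

An integer combination of test classes for $W$ and~$W'$ is a test class
for $W\vee W'$.  We extend $K$-theory classes by zero over the other
summand.

\begin{prop}\label{realise}
Let $\theta$ be a test class of dimension~$n$, with support~$I$.  There
are a framed $n$-manifold~$M$, a class $u\in H^{k}(M;\Z)$, a map
$M\to W$, and classes $z_{t}\in H^{n-tk}(M;\Q)$ for $t\in I$, such that
$$
\langle u^{t}z_{t},[M]\rangle=1
\qquad\text{and}\qquad
\ch\eta|_{M}=\sum_{t\in I}\chi_{t}(\eta)z_{t}
$$
for all $\eta\in\widetilde K^{*}(W)$.

Suppose also that $k$ is even, that $n\ge6k+2$ is odd, and that
$n-tk>4k$ for all $t\in I$.  Then we may arrange that every $z_{t}$ is
divisible by~$u$, and that in degrees at most~$3k$ the rational
cohomology of~$M$ is spanned by the powers of~$u$.
\end{prop}

\begin{proof}
A suspension is rationally a wedge of spheres.  So there is a map
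$\bigvee_{t\in I}S^{n-tk}\to W_{\Q}$ which represents the
classes~$h_{t}$.  Let $R$ be the rationalisation of
$G\times\bigvee_{t}S^{n-tk}$, with the resulting map to
$(G\times W)_{\Q}$.  Regard $\theta$ as an element of
$\pi^{s}_{n}(G\times W)$ by the stable splitting of a product.  Its
rational Hurewicz image comes from~$R$.  Proposition~\ref{framed} in
the appendix gives a map $M\to G\times W$ which realises this homology
class and factors rationally through~$R$.  Let $u$ be the pullback
of~$\iota$, and let $z_{t}$ be the pullback of a class in
$H^{n-tk}(W;\Q)$ whose value on~$h_{t}$ is~$1$.  The formulas follow.

Under the further hypotheses each $n-tk$ is odd, so that
$S^{n-tk}_{\Q}=K(\Q,n-tk)$.  The product of $\iota$ and the generator
of a sphere defines a map
$$
G\times S^{n-(t+1)k}\to S^{n-tk}_{\Q}
$$
which is constant on $G\times*$.  We now take $R$ to be the
rationalisation of $G\times\bigvee_{t}S^{n-(t+1)k}$, mapped to the
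previous~$R$ by the projection to~$G$ and these maps.  The class
$\iota_{t+1}\otimes[S^{n-(t+1)k}]$ is sent to
$\iota_{t}\otimes h_{t}$, so Proposition~\ref{framed} applies again,
this time with $D=3k$.  The new spheres have dimension greater
than~$3k$, and both further properties are inherited from~$R$.
\end{proof}

\begin{lemma}\label{examples}\quad\par
\begin{enumerate}
\item\label{ex1}
Let $t=1$, or let $k$ be even and $t\ge1$.  If
$1\le m\le t\floor{(k-1)/2}$ and $n>tk+m(2p+1)$, there are a test class
of dimension~$n$ with support~$\{t\}$, and a class~$\eta$, such that
$\nu_{p}(\chi_{t}(\eta))=\nu_{p}(t!)-m$.
\item\label{ex2}
If $k=2j$ and $n>kp+3j$, there are a test class of dimension~$n$ with
support~$\{1,p\}$, and a class~$\eta$, such that
$\nu_{p}(\chi_{1}(\eta))=-j$ and $\chi_{p}(\eta)\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_{1}=S^{3}\cup_{\alpha_{1}}e^{2p+1}$, where $\alpha_{1}$ has
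order~$p$, and let $w$ and~$w'$ generate its cohomology in degrees $3$
and $2p+1$.  The element $\alpha_{1}$ is detected both by~$\St^{1}$ and
by the $e$-invariant.  So $\St^{1}w=\epsilon w'$, with $\epsilon$ an
integer prime to~$p$, and there is $\eta_{1}\in K^{1}(W_{1})$ with
$$
\ch\eta_{1}=w+\lambda w',\qquad\nu_{p}(\lambda)=-1.
$$

Let $x$ generate $H^{2}(\CP^{p})$.  The classes $xw'$ and $x^{p}w$ form
a basis of $H^{2p+3}(\CP^{p}\wedge W_{1})$.  In the Atiyah--Hirzebruch
spectral sequence for the $p$-local stable homotopy of this space, the
only differential on $H_{2p+3}$ is evaluation of
$\St^{1}(xw)=x^{p}w+\epsilon xw'$.  Hence there is
$$
\theta_{1}\in\pi^{s}_{2p+3}(\CP^{p}\wedge W_{1})
$$
on which $xw'$ and $x^{p}w$ take integer values prime to~$p$.

For part~\eqref{ex1}, write $m=m_{1}+\dots+m_{t}$ with
$0\le2m_{l}<k$.  Let
$A_{l}=(\CP^{p})^{\wedge m_{l}}\wedge S^{k-2m_{l}}$, and let $u_{l}$
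generate $H^{k}(A_{l};\Z)$.  Since $A_{l}$ is a suspension,
$u_{l}^{2}=0$.  Put $W=W_{1}^{\wedge m}\wedge S^{r}$, where
$r=n-tk-m(2p+1)\ge1$, and let $\eta$ be the suspension of the external
product of $m$ copies of~$\eta_{1}$.  A suspension of
$\theta_{1}^{\wedge m}$ lies in
$\pi^{s}_{n}(A_{1}\wedge\dots\wedge A_{t}\wedge W)$.  Include
$A_{1}\wedge\dots\wedge A_{t}$ stably in $A_{1}\times\dots\times A_{t}$,
and map the product to~$G$ by $u_{1}+\dots+u_{t}$.  The only power of
this class with a non-zero component on the smash product is the $t$-th,
which is $t!\,u_{1}\dotsm u_{t}$.  We obtain a test class with
support~$\{t\}$, for which $\chi_{t}(\eta)$ is $t!\,\lambda^{m}$ times
an integer prime to~$p$.

For part~\eqref{ex2}, take $W=W_{1}^{\wedge j}\wedge S^{n-kp-3j}$ and
define $\eta$ in the same way.  Use a suspension of
$\theta_{1}^{\wedge j}$, and map $(\CP^{p})^{\wedge j}$ to~$G$ by
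$x_{1}\dotsm x_{j}$.  The $t$-th power of this class gives a non-zero
pairing only if $t=1$, with the top class of~$W$, or if $t=p$, with the
bottom class.  The coefficients of these classes in $\ch\eta$ are
$\pm\lambda^{j}$ and~$\pm1$.
\end{proof}

\begin{lemma}\label{pure}
Suppose that a test class of dimension~$n$ and a class~$\eta$ satisfy
$\chi_{t}(\eta)=0$ for all $t\ge2$.  Then
$S(k,n)\chi_{1}(\eta)\in\Z[\frac12]$.
\end{lemma}

\begin{proof}
We may assume that $\chi_{1}(\eta)\ne0$.  Take $M$ and~$u$ from
Proposition~\ref{realise}, and let $f\colon V\to M$ represent the dual
of $S(k,n)u$.  The Chern character of $f^{*}\eta$ is
$\chi_{1}(\eta)f^{*}z_{1}$, which lies in the top degree of~$V$.  So
the number in~\eqref{index} is $\pm S(k,n)\chi_{1}(\eta)$.
\end{proof}

Lemma~\ref{examples}\eqref{ex1}, with $t=1$, now gives the first lower
bound.

\begin{prop}\label{lowerS}
If $0<2m<k$ and $n\ge2mp+2k$, then $p^{m}$ divides $S(k,n)$.\qed
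\end{prop}

If $k$ is even this misses the case $m=j$.  To reach it we use the
self-intersection formula, which is not available for continuous maps.

\begin{prop}\label{lowerT}
If $k=2j$, $p>j$ and $n\ge2jp+4k+1$, then $p^{j}$ divides every Thom
multiplier in dimension~$n$.
\end{prop}

\begin{proof}
We may assume that $n=kp+4k+1$.  Suppose that $N$ is a Thom multiplier
with $\nu_{p}(N)<j$.  By Proposition~\ref{lowerS}, $\nu_{p}(N)\ge1$.

Take the test class of Lemma~\ref{examples}\eqref{ex2}, with
$K$-theory class~$\eta$, and add to it the test class of
Lemma~\ref{examples}\eqref{ex1} for $t=2$ and $m=j$, with $K$-theory
class~$\eta'$.  The sum has support $\{1,2,p\}$, and all the hypotheses
of Proposition~\ref{realise} hold.  On the resulting manifold~$M$,
$$
\ch\eta=az_{1}+bz_{p},\qquad\ch\eta'=a'z_{2},
$$
where $\nu_{p}(a)=\nu_{p}(a')=-j$ and $b\in\Z$.

Let $f\colon V\to M$ be an embedding which represents the dual of~$Nu$.
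Let $\xi$ be its normal bundle, with Pontryagin classes
$p_{1},\dots,p_{j}$.  We work in rational cohomology and omit $f^{*}$
from the notation.  The Euler class of~$\xi$ is~$Nu$, so the
self-intersection formula says that $f_{!}p_{i}$ restricts to
$Nu\,p_{i}$.  The class $f_{!}p_{i}$ has degree $k+4i\le3k$, and is
therefore zero or a multiple of a power of~$u$.  Hence on~$V$
\begin{equation}\label{pont1}
u\,p_{i}=0\quad\text{if $i\ne j/2,\,j$,}
\qquad\text{while}\qquad p_{j}=N^{2}u^{2}.
\end{equation}

If $j$ is even, write $f_{!}p_{j/2}=\gamma u^{2}$.  There is a class
$\pi\in K^{0}(V)$ whose Chern character is $p_{j/2}$ plus terms of
higher degree.  Indeed, if $\xi\otimes\C$ is formally
$\sum(L_{l}+L_{l}^{-1})$, we may take the $(j/2)$-th elementary
symmetric function of the $L_{l}+L_{l}^{-1}-2$.  For $\zeta=\eta'\pi$,
the number in~\eqref{index} is $\pm a'\gamma$.  So
$\nu_{p}(\gamma)\ge j$, and
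\begin{equation}\label{pont2}
u\,p_{j/2}=(\gamma/N)u^{2},\qquad\text{with $\nu_{p}(\gamma/N)\ge1$.}
\end{equation}

Since $M$ is framed, $\LL(V)=\LL(\xi)^{-1}$.  In the series
$$
\frac{\tanh(x/2)}{x/2}=\frac{e^{x}-1}{x}\Bigl(\frac{e^{x}+1}2\Bigr)^{-1}
$$
the coefficient of~$x^{r}$ has valuation at least $-r/(p-1)$, because
$\nu_{p}((r+1)!)\le r/(p-1)$.  So the component~$\LL'$ of $\LL(V)$ in
degree $k(p-1)$ is a polynomial in the~$p_{i}$ with coefficients in
$p^{-j}\Zpl$.  By~\eqref{pont1} and~\eqref{pont2}, the product of~$u$
and a monomial of this degree in the~$p_{i}$ lies in
$p^{p-1}\Zpl u^{p}$.  As $p>j$, we get $u\LL'=cu^{p}$ with $c\in\Zpl$.
As $z_{p}$ is divisible by~$u$, it follows that
$z_{p}\LL'=cz_{p}u^{p-1}$.  Therefore
$$
\bigl\langle\ch\eta\cdot\LL(V),[V]\bigr\rangle=\pm aN\pm bcN.
$$
The first term has negative valuation and the second lies in~$\Zpl$.
This contradicts~\eqref{index}.
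\end{proof}

\begin{proof}[Proof of Theorem~\ref{thomthm}]
The upper bounds follow from Corollary~\ref{upper}.  By
Propositions~\ref{lowerS} and~\ref{lowerT}, the number $T(k,n)$ is
divisible by~$p^{m}$ whenever $1\le m\le j$ and
$k<p\le(n-4k-1)/2m$.  Hence
$$
\log T(k,n)\ge\sum_{m=1}^{j}\vartheta\Bigl(\frac n{2m}\Bigr)-O(\log n).
$$
If $k$ is odd, only Proposition~\ref{lowerS} is needed, and the same
bound holds for $S(k,n)$.
\end{proof}

\section{Steenrod's problem in even codimension}
\label{singular}

Let $k=2j$.  We show that the $j$-th factor of~$p$ enters $S(k,n)$
about $2p$ dimensions later than it enters $T(k,n)$.

\begin{prop}\label{delay}
Let $p>j$.
\begin{enumerate}
\item\label{d1}
If $n\le(j+1)q$, then $\nu_{p}(S(k,n))\le j-1$.
\item\label{d2}
If $n\ge2(j+1)p+2k$, then $\nu_{p}(S(k,n))\ge j$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{d1}\quad
By Poincar\'e duality in oriented bordism~\cite{Atiyah}, the dual of
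$u\in H^{k}(M;\Z)$ has the form $f_{*}[V]$ if and only if $u$ lifts to
$MSO^{k}(M)$.  There is a map $BP\to MSO_{(p)}$ compatible with the
Thom maps to $H\Zpl$, and the groups concerned are finitely generated.
So it is enough to lift $p^{j-1}u$ to the cohomology theory
$A=BP^{\wedge}_{p}$.  Below degree $(j+1)q$, the non-zero homotopy
groups of~$A$ are copies of~$\Zp$ in degrees $0,q,\dots,jq$.  As
$n\le(j+1)q$, it suffices to lift $p^{j-1}\iota$ to
$(\tau_{\le jq}A)^{k}(\widehat G)$, where $\widehat G=K(\Zp,k)$.

Let the group~$\Gamma$ of $(p-1)$-th roots of unity act
on~$\widehat G$ by scalar multiplication.  By averaging, we may keep
each partial lift in the eigenspace where $\omega^{*}=\omega$.  The
$m$-th obstruction then lies in the corresponding eigenspace~$O_{m}$ of
the finitely generated $\Zp$-module $H^{k+mq+1}(\widehat G;\Zp)$.

The group $O_{m}/p$ embeds in the span of those monomials in the
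classes~\eqref{cartan} which have degree $k+mq+1$ and whose number of
factors is congruent to~$1$ modulo $p-1$.  A monomial of odd degree
with at least $p$ factors has degree at least $kp+q+1=k+(j+1)q+1$.  So
for $m\le j$ the only candidate is $\beta\St^{m}\iota$, and this occurs
only if $m<j$.  Thus $O_{j}=0$.  For $m<j$, the group $O_{m}$ is
generated by the integral Bockstein of $\St^{m}\iota$, which has
order~$p$.  Multiplying by~$p$ at each of the first $j-1$ stages gives
the lift.

\eqref{d2}\quad
Let $\theta$ and~$\eta$ be as in Lemma~\ref{examples}\eqref{ex2}.  Let
$\theta'$ and~$\eta'$ be as in Lemma~\ref{examples}\eqref{ex1}, with
$t=p$ and $m=1$, so that $\chi_{p}(\eta')$ has valuation zero.  Choose
integers $c$ and~$c'$, with $c$ prime to~$p$, such that
$c\chi_{p}(\eta)+c'\chi_{p}(\eta')=0$.  For the test class
$c\theta+c'\theta'$ and the class $\eta+\eta'$, we have $\chi_{t}=0$
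for all $t\ge2$, and $\chi_{1}$ has valuation~$-j$.  Now apply
Lemma~\ref{pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{steenrodthm}]
Let $J=\{1,\dots,j-1,j+1\}$.  The number $S(k,n)$ divides the
integer~$N$ of Corollary~\ref{upper}.  So the primes $p\le16k\sqrt n$
contribute $O(\sqrt n\log^{2}n)$ to its logarithm.  For a larger prime,
Corollary~\ref{upper} and Proposition~\ref{delay}\eqref{d1} show that
$\nu_{p}(S(k,n))$ is at most the number of $m\in J$ with $mq\le n$.  On
the other hand, for $p>j$, Propositions~\ref{lowerS}
and~\ref{delay}\eqref{d2} show that it is at least the number of
$m\in J$ with $2mp+2k\le n$.  When weighted by $\log p$ and summed over
all primes, each of these two counts gives
$\sum_{m\in J}\vartheta(n/2m)+O(\log n)$.
\end{proof}

\section{Appendix: framed manifolds}
\label{appendix}

The following combination of localisation and surgery allows us to
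impose rational relations on a framed manifold without replacing its
bordism class by a multiple.

\begin{prop}\label{framed}
Let $X$ and~$R$ be $2$-connected spaces, where the homotopy groups
of~$R$ are finite-dimensional rational vector spaces, and let
$\rho\colon R\to X_{\Q}$ be a map.  Suppose that the rational Hurewicz
image~$h$ of $\theta\in\pi^{s}_{n}(X)$ lies in $\rho_{*}H_{n}(R;\Q)$,
and that $0\le2D\le n-2$.  Then there are a framed $n$-manifold~$M$ and
maps $f\colon M\to X$ and $g\colon M\to R$ such that
\begin{enumerate}
\item $f$ and $\rho g$ are homotopic as maps to~$X_{\Q}$;
\item $f_{*}[M]=h$ in $H_{n}(X;\Q)$;
\item $g^{*}\colon H^{d}(R;\Q)\to H^{d}(M;\Q)$ is an isomorphism for
$d\le D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the homotopy pullback of $X$ and~$R$ over~$X_{\Q}$.  The
fibre of $B\to R$ is simply connected and has torsion homotopy groups.
So $B$ is simply connected, and $B\to R$ is a rational equivalence.
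The fibre of $B\to X$ is that of~$\rho$, which is simply connected and
rational.  So $B\to X$ induces an isomorphism on homology modulo every
prime, and the cofibre of $\Sigma^{\infty}B\to\Sigma^{\infty}X$ is a
rational spectrum.  Its $n$-th homotopy group is $H_{n}(X,B;\Q)$, in
which the image of~$\theta$ is zero by hypothesis.  Hence $\theta$
lifts to $\pi^{s}_{n}(B)$, and the lift is represented by a map from a
framed manifold to~$B$.

This map factors through a finite simply connected complex~$B'$, since
$B$ has a CW model with one vertex and no $1$-cells.  By attaching
finitely many cells to~$B'$, we may assume that $B'\to B$ is rationally
$(D+1)$-connected.  To do so, work upwards in degree.  Add spheres to
make the map on rational homotopy surjective, and attach cells along
multiples of a basis of its kernel which are null in~$B$.

Framed surgery below the middle dimension~\cite[Chapter~1]{Wall} now
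gives a framed manifold~$M$ in the same bordism class over~$B'$, such
that $M\to B'$ is $(D+1)$-connected.  The composites $M\to B\to X$ and
$M\to B\to R$ have the required properties.
\end{proof}

\end{document}
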